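\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\RR}{\operatorname{Re}}

\begin{document}

\title[Extensions of minimal immersions]{Homeomorphic and quasiconformal extensions of minimal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

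\begin{abstract}
A criterion of Stowe and Chuaqui ensures that a Weierstrass-Enneper lift is injective in the unit disk when its Schwarzian derivative and its Gaussian curvature are bounded in terms of a conformal metric. We show that for every metric of non-positive curvature, complete or not, the criterion alone implies much more. The lift is continuous in the closed disk, and it extends to a homeomorphism of space unless it identifies two points, which can happen only on a plane or a catenoid. If the metric is complete and the criterion holds with a factor $k<1$, we construct a quasiconformal extension whose dilatation depends on $k$ alone.
\end{abstract}
\maketitle

\section{Introduction}

Nehari's univalence criterion \cite{Ne} in the unit disk $\D$ has two classical complements. A function that satisfies it is continuous in $\overline{\D}$, and its image is a Jordan domain unless it is M\"obius equivalent to a strip \cite{GP}. If the bound holds with a factor $k<1$, the function has a quasiconformal extension \cite{AW}. Epstein \cite{Ep} and Osgood and Stowe \cite{OS} replaced the Poincar\'e metric behind Nehari's condition by a general conformal metric. The corresponding extension problems in the plane were studied by Chuaqui and Osgood \cite{CO} and, for arbitrary complete metrics, by Bridgeman and Bromberg \cite{BB}.

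Chuaqui, Duren and Osgood \cite{CDO1} carried Nehari's criterion over to conformal parametrizations of minimal surfaces. The version for a general metric, Theorem A below, is a case of a result of Stowe \cite{St} and is the main theorem of Chuaqui's paper \cite{Ch}. Less is known here beyond injectivity. In \cite{Ch} the extension problem is studied for metrics of non-positive curvature under three additional conditions. The first (ULP) asks that geodesic rays have endpoints on $\partial\D$ that vary continuously and cover the circle, and in the incomplete case that their lengths vary continuously as well. The second (BPJ) asks that any two boundary points be joined by a geodesic. The third (UCP) asks that certain functions attached to the lift have at most one critical point. Continuity in $\overline{\D}$ is proved there under the first condition, and extremal lifts are identified under the first two. A homeomorphic extension to space is obtained under all three, for complete metrics. A quasiconformal extension was constructed in \cite{CDO2} for the Poincar\'e metric, and the question is left aside in \cite{Ch} for other metrics.

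We remove the three conditions, together with completeness, from the results on continuous extension, extremal lifts and homeomorphic extension (Theorem \ref{main}). We also obtain a quasiconformal extension for every complete metric and every $k<1$, with a dilatation that is independent of the metric (Theorem \ref{qc}). When the diameter term is absent, Theorem \ref{main} has exactly the hypotheses of Theorem A, and it applies to all the particular metrics considered in \cite{Ch}. One case of Theorem A is not settled here, nor in \cite{Ch}: that of a finite diameter and a metric whose curvature is somewhere positive.

We take from \cite{CO}, \cite{CDO2} and \cite{Ch} the convexity of a canonical function along geodesics and the description of a circle bundle by its critical points, and from \cite{CDO1} and \cite{Ch} the recognition of the catenoid by a circular line of curvature. The new ingredients are a packing estimate that replaces the assumptions on geodesics, a flow that collapses space onto the closed surface, and a smoothing of the circle bundle.

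Section 2 recalls the criterion and the computation behind it, and Section 3 contains the statements and their corollaries. The packing estimate is proved in Section 4. The three parts of Theorem \ref{main} occupy Sections 5, 6 and 7, and the last section is devoted to quasiconformality.

\smallskip
We close this introduction with some notation. Let $f=f_1+\overline{f_2}$ be a harmonic mapping of $\D$ such that $e^\sigma=|f_1'|+|f_2'|>0$ and $f_2'/f_1'$ is the square of a meromorphic function. Its Weierstrass-Enneper lift is a conformal harmonic immersion $F:\D\to\R^3$. The minimal surface $\Sigma=F(\D)$ has metric $e^{2\sigma}|dz|^2$ and curvature $K=-e^{-2\sigma}\Delta\sigma$, and the Schwarzian of $f$ is
$$\Sch f=2(\sigma_{zz}-\sigma_z^2)\,.$$
One has $F=\RR\Phi$, where $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is holomorphic, $\sum(\Phi_j')^2=0$ and $|\Phi_j'|\le e^\sigma$. We write $d_\Sigma$ for the distance in $\D$ defined by $e^\sigma|dz|$. Continuity and closures refer to $\Sp^3=\R^3\cup\{\infty\}$, and $\C$ is identified with the horizontal plane.

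\section{Ahlfors' Schwarzian}

Let $\g=e^{2\rho}|dz|^2$ be a smooth metric in $\D$, with distance $d$ and curvature $K_\g=-4e^{-2\rho}\rho_{z\bar z}$, and put
$$B=\Sch f-2(\rho_{zz}-\rho_z^2)\,.$$
The criterion of \cite{St} and \cite[Thm.~4.1]{Ch} reads as follows.

\begin{thma}
Suppose that any two points of $\D$ are joined by a geodesic of $\g$ of length less than $\delta$, where $0<\delta\le\infty$. If
\begin{equation}\label{crit}
|B|+e^{2\sigma}|K|\le\frac{2\pi^2e^{2\rho}}{\delta^2}+2\rho_{z\bar z}\,,
\end{equation}
then $F$ is injective in $\D$.
\end{thma}

The hypotheses are invariant under similarities of $\R^3$ and conformal changes of the parameter. Throughout, $\lambda=\pi/\delta$.

For a curve $\psi$ with arclength function $\ell$ and curvature $\kappa$, Ahlfors' Schwarzian is $\Sch_1\psi=\Sch\ell+\frac12|\psi'|^2\kappa^2$. It does not change when $\psi$ is followed by a M\"obius transformation \cite{Ah}, \cite{CG}. Let $\gamma(s)$ be a unit speed geodesic of $\g$ with Euclidean direction $e^{i\theta}$, and write
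$$b=e^{-2\rho}\RR\{Be^{2i\theta}\}\,,\qquad m=e^{2\sigma-2\rho}|K|\,.$$
If $\kappa_n$ is the normal curvature of $F\circ\gamma$, the computation in the proof of \cite[Thm.~4.1]{Ch} gives the identity
\begin{equation}\label{S1}
\Sch_1(F\circ\gamma)=b+\tfrac12\left(m+e^{2\sigma-2\rho}\kappa_n^2\right)+\tfrac12K_\g\,.
\end{equation}

The canonical functions of the lift are
$$u=u_\infty=e^{(\rho-\sigma)/2}\,,\qquad u_q=|F-q|\,u\quad(q\in\R^3)\,.$$
For a M\"obius transformation $T$ we put $u_T=|T'\circ F|^{-1/2}u$. This is a constant multiple of $u_q$ with $q=T^{-1}(\infty)$, and $T\circ F\circ\gamma$ has speed $u_T^{-2}$.

\begin{lemma}\label{identity}
Let $\kappa$ be the curvature of $T\circ F\circ\gamma$ and $\tau$ its geodesic torsion on $T(\Sigma)$. Wherever the curve is finite,
\begin{equation}\label{u''}
u_T''=\tfrac14(\kappa^2+\tau^2)u_T^{-3}-\tfrac12\left(\tfrac12K_\g+m+b\right)u_T\,.
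\end{equation}
In particular, \eqref{crit} implies that $u_T''+\lambda^2u_T\ge\frac14(\kappa^2+\tau^2)u_T^{-3}$.
\end{lemma}

\begin{proof}
On the minimal surface $\kappa_n^2+\tau^2=|K|$, so the right side of \eqref{S1} equals $b+m+\frac12K_\g-\frac12\tau^2u^{-4}$. The quantity $\tau^2u_T^{-4}$ is independent of $T$, by the conformal covariance of the trace-free second fundamental form. The left side of \eqref{S1} equals $\Sch_1(T\circ F\circ\gamma)=-2u_T''/u_T+\frac12\kappa^2u_T^{-4}$.
\end{proof}

\section{Embedded Closed Disks}

We can now state our main results.

\begin{thm}\label{main}
Let $f$ and $\g$ satisfy the hypotheses of Theorem A, with $K_\g\le0$. Then the following hold.

\smallskip\noindent
(i) The lift $F$ has a continuous extension $\overline{\D}\to\Sp^3$.

\smallskip\noindent
(ii) If this extension is not injective, then $\Sigma$ lies on a plane or on a catenoid.

\smallskip\noindent
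(iii) If it is injective, then it is the restriction of a homeomorphism of $\Sp^3$.
\end{thm}

For $\delta=\infty$ the inequality $K_\g\le0$ is a consequence of \eqref{crit}.

\begin{thm}\label{qc}
Let $0<k<1$ and suppose that
\begin{equation}\label{strict}
|B|+e^{2\sigma}|K|\le2k\rho_{z\bar z}\,.
\end{equation}
Assume that $\g$ is complete or, more generally, that
\begin{equation}\label{proper}
e^{\rho-\sigma}(1+|F|^2)\to\infty\quad\text{as }|z|\to1\,.
\end{equation}
Then $F$ extends to a quasiconformal homeomorphism of $\Sp^3$ whose dilatation is bounded in terms of $k$ alone.
\end{thm}

\begin{rem}
The function $\log\frac{1+z}{1-z}$ with the Poincar\'e metric shows that the plane occurs in (ii), and that Theorem \ref{qc} fails for $k=1$. Examples on the catenoid are given in \cite{CDO1} and \cite{Ch}. A conformal map onto a half-strip satisfies \eqref{strict} with $\rho=\sigma$, and the boundary of its image is not a quasicircle. Thus \eqref{proper} cannot be replaced by geodesic convexity. Our bound for the dilatation is not explicit.
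\end{rem}

The first corollary strengthens \cite[Thm.~6.4]{Ch}.

\begin{cor}
Let $\Sigma$ be an immersed minimal disk in which any two points are joined by a geodesic of length less than $\delta<\infty$, and suppose that $|K|\le4\pi^2/\delta^2$. Unless $\Sigma$ lies on a catenoid, some homeomorphism of $\Sp^3$ takes $\overline{\D}$ onto $\overline\Sigma$. In particular, $\partial\Sigma$ is then an unknotted Jordan curve.
\end{cor}

\begin{proof}
The surface is bounded, hence conformally a disk, and the curvature bound is \eqref{crit} with $\rho=\sigma$. If $\Sigma$ is planar it is a bounded convex domain. Otherwise Theorem \ref{main} applies.
\end{proof}

The second is a spatial form of Becker's extension theorem \cite{Be}.

\begin{cor}
Suppose that for some $0<c<1$,
$$2(1-|z|^2)|z\sigma_z|+\tfrac14(1-|z|^2)^2e^{2\sigma}|K|\le c\,.$$
Then $F$ has a quasiconformal extension to $\Sp^3$, with dilatation depending only on $c$.
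\end{cor}

\begin{proof}
Call the two terms $X$ and $Y$, and let $e^\rho=e^\sigma/(1-|z|^2)$. Then \eqref{proper} holds, and \eqref{strict} becomes $X+2Y\le k(1+Y)$. This is true for $k=2c/(1+c)$.
\end{proof}

\section{Convexity and Packing}

In Sections 4 to 7 we assume the hypotheses of Theorem \ref{main}. By the Gauss-Bonnet theorem, geodesics are simple and two of them cannot meet twice. Hence each $\exp_x$ is a diffeomorphism of a star-shaped set onto $\D$. Two points $x,y$ are therefore joined by a unique geodesic $[x,y]$, which is minimizing, and Jacobi field comparison gives $\Hess_\g d(x,\cdot)^2\ge2\g$. It follows that $(\D,d)$ and its completion $X$ are CAT(0) spaces \cite{BH}.

\begin{defn}
A \emph{weight} on a geodesic segment is a positive Lipschitz function $\phi$ with $\phi''+\lambda^2\phi\le0$ in the sense of distributions. A weight on a convex set is a continuous function that restricts to a weight on each segment.
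\end{defn}

Every segment carries the weight $\cos\lambda s$, with $s$ measured from the midpoint. Given a weight $\phi$ and a M\"obius transformation $T$, we put
$$U=u_T/\phi\,,\qquad v=1/U\,,\qquad dt=\phi^{-2}ds\,.$$
The arclength of $T\circ F\circ\gamma$ is then $d\ell=U^{-2}dt$. Since $U_t=-v_\ell=\phi u_T'-u_T\phi'$, Lemma \ref{identity} gives
\begin{equation}\label{convex}
U_{tt}\ge0\,,\qquad v_{\ell\ell}+\tfrac14(\kappa^2+\tau^2)v\le0\,.
\end{equation}
On $[x,y]$ the function $|T\circ F-T(F(x))|\,U$ corresponds to another M\"obius transformation, so it is convex in $t$. It vanishes at $x$, with slope $1/U(x)$. Hence the $t$-length of $[x,y]$ satisfies
\begin{equation}\label{two}
t(x,y)\le U(x)U(y)\,|T(F(x))-T(F(y))|\,.
\end{equation}

For finite $\delta$ we shall work with finitely many local weights. The next lemma is related to the covering theorems for Busemann surfaces in \cite{CEN}.

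\begin{lemma}\label{cover}
Each $\zeta\in\overline{\D}$ has a neighborhood whose intersection with $\D$ lies in an open convex set $W$ that carries a weight $\phi\le1$. In particular, finitely many such sets cover $\D$.
\end{lemma}

\begin{proof}
If $\delta=\infty$, take $W=\D$ and $\phi=1$. Let $\delta<\infty$. For $c\in X$ the set $W_c=\{x\in\D:d(c,x)<\delta/2\}$ is convex, and $\cos\lambda d(c,\cdot)$ is a weight on it. For $c\in\D$ this follows from the Hessian bound and the inequality $\tan\lambda r\ge\lambda r$, and in general by approximation.

Let $R=\min_{c\in X}\sup_yd(c,y)$ be the circumradius \cite[II.2.7]{BH}. If $R\le\delta/2$, then $W_c=\D$ for the circumcenter $c$, because the strictly convex function $d(c,\cdot)^2$ has no maximum in $\D$. We may thus assume that $R>\delta/2$, and also that $\zeta\in\partial\D$.

We claim that every sequence in $\D$ has a subsequence $x_n$ for which there are $c\in X$ and $r\ge0$ with
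\begin{equation}\label{cone}
d(y,x_n)\to d(y,c)+r\quad\text{for all }y\in X\,.
\end{equation}
By Ramsey's theorem and a diagonal argument, we may assume that $d(x_n,x_l)\to2r$ as $n\ne l$ tend to infinity. The claim is clear if $r=0$, so let $r>0$. Fix $y\in\D$. Pass to a subsequence for which $d(y,x_n)$ tends to a limit $a$ and the directions of $[y,x_n]$ at $y$ converge monotonically.

Let $n<j<l$ be large. The segment $[x_n,x_l]$ misses $y$, so it contains no two points seen from $y$ in opposite directions. It therefore meets the ray from $y$ through $x_j$, at a point $z$. Put $p=a-d(y,z)$. By convexity $p\ge-o(1)$, and so $d(z,x_j)=p+o(1)$. The triangle inequality shows that $d(z,x_n)$ and $d(z,x_l)$ are both at least $\max\{p,2r-p\}-o(1)$, while their sum is $2r+o(1)$. Hence both of them, and $p$, tend to $r$.

Thus the point $z_j\in[y,x_j]$ at distance $a-r$ from $y$ is within $o(1)$ of the midpoint of $[x_n,x_l]$ whenever $n<j<l$. It follows that $z_j$ converges to some $c\in X$ with $d(y,c)=a-r$. Since $c$ is also the limit of the midpoints, any other $y\in\D$ and any further subsequence lead to the same $c$. This proves \eqref{cone} in $\D$, and by density in $X$. Observe that \eqref{cone} forces
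$$\lim d(c,x_n)=r\le\delta-R<\delta/2\,.$$

It remains to show that all such sequences tending to $\zeta$ have the same point $c$, for then $W_c$ is the required set. Suppose that $x_n,x_n'\to\zeta$ give $c\ne c'$. Take a segment $\alpha\subset\D$ whose ends are within $d(c,c')/100$ of $c$ and $c'$, and let $\alpha'$ be its middle third. By \eqref{cone}, for large $n$ the nearest point projections of $x_n$ and $x_n'$ to $\alpha$ lie on opposite sides of $\alpha'$. The projection of the Euclidean segment $E_n$ from $x_n$ to $x_n'$ then covers $\alpha'$. So from each point of $\alpha'$ a normal geodesic of length less than $\delta$ reaches $E_n$. The normal exponential map is injective and does not decrease area. By the Cauchy-Schwarz inequality, the curves joining $\alpha'$ to $E_n$ have conformal modulus at least $\operatorname{length}_\g(\alpha')/\delta$. This is impossible, since $E_n$ shrinks to the point $\zeta\notin\alpha'$.
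\end{proof}

\begin{lemma}\label{pack}
There is a constant $N$ with the following property. If $0<\ep\le1$, if $F(E)$ lies in a ball of radius $R$, and if $d_\Sigma(x,y)\ge\ep R$ for all distinct $x,y\in E$, then $E$ has at most $N\ep^{-3}$ points. For $\delta=\infty$ the constant is absolute.
\end{lemma}

\begin{proof}
Cover the ball by $O(\ep^{-3})$ balls of radius $\ep R$, and apply similarities and Lemma \ref{cover}. It suffices then to find an absolute bound when $\ep=1$, the ball is the unit ball, and $E$ lies in one set $W$.

Let $V=(u/\phi)\sqrt{(1+|F|^2)/2}$ in $W$. The spherical arclength of the image of a geodesic is $V^{-2}dt$. In terms of the chordal distance $\chi\le2$, \eqref{two} reads
\begin{equation}\label{two-s}
t(x,y)\le V(x)V(y)\,\chi(F(x),F(y))\,.
\end{equation}
Since $t\ge d$, this shows that $\inf V>0$. Multiply $\phi$ by a constant so that $\inf V=1$, and choose $z_0$ with $V(z_0)\le2$. Along geodesics from $z_0$ we have $V\ge t/4$.

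For $x\in E$ let $x'$ be the last point of $[z_0,x]$ where $V\le80$. The spherical length of $F([x',x])$ is at most
$$\int_0^\infty\min\{80^{-2},16t^{-2}\}\,dt=\tfrac1{10}\,.$$
By \eqref{two-s}, that of $F([x',y'])$ is at most $80^2\chi(F(x'),F(y'))$. A path of spherical length $3/10$ that starts in the unit ball has Euclidean length less than $1$. Hence $\chi(F(x'),F(y'))>80^{-2}/10$ for distinct $x,y\in E$, which bounds the size of $E$.
\end{proof}

\section{Continuous Extensions}

We first derive a Bieberbach estimate from the packing property.

\begin{lemma}\label{bieb}
Every injective lift with the property in Lemma \ref{pack} satisfies $(1-|z|)|\nabla\sigma|\le C$, where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Suppose not. Zalcman's rescaling \cite{Za}, with similarities in the range, produces injective lifts $F^\nu=\RR\Phi^\nu$ on disks exhausting $\C$, with the same $N$, such that
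$$|\nabla\sigma^\nu|\le2\,,\quad|\nabla\sigma^\nu(0)|=1\,,\quad\sigma^\nu(0)=0\,,\quad\Phi^\nu(0)=0\,.$$
A subsequence converges locally uniformly to an entire map $\Phi$ that is not affine and whose derivative never vanishes.

Assume that $\Phi$ is transcendental. One component, say $\Phi_1$, has the largest maximum modulus $M(r)$ for $r$ in a set of infinite logarithmic measure, and this component is transcendental. By the Wiman-Valiron theorem \cite{Ha} there are, for a sequence $r\to\infty$ in that set, points $|z_r|=r$ and numbers $n_r\to\infty$ with $|\Phi_1(z_r)|=M(r)$ and
$$\Phi_1(z_re^{w/n_r})/\Phi_1(z_r)\to e^w$$
locally uniformly. Fix $J>8N$, then a large $r$, then a large $\nu$. The $J$ points given by $w=2\pi ij$, $1\le j\le J$, lie on $|z|=r$, so $F^\nu$ maps them into a ball of radius $2M(r)$. A path from one of them that leaves the set $|w-2\pi ij|<1$ changes $\Phi_1^\nu$ by at least $M(r)/2$. Their mutual intrinsic distances are thus at least $M(r)$, contrary to the packing property.

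So $\Phi$ is a polynomial, of degree $n\ge2$. We conclude by the usual argument for embedded ends (cf.\ \cite{JM}). The leading coefficient is a null vector, which after a similarity is $(1,-i,0)$. The horizontal part of $\RR\Phi$ is then $z^n$ plus terms of lower degree in $z,\bar z$. For large $|z|$ it takes the same value at $z$ and at a point $z^*=e^{2\pi i/n}z+O(1)$, where it is a local diffeomorphism. If $\Phi_3=az^j+\cdots$ had degree $j\in[1,n-1]$, the heights at $z^*$ and $z$ would differ by
$$\RR\{a(e^{2\pi ij/n}-1)z^j\}+O(|z|^{j-1})\,,$$
which changes sign on a large circle. By the implicit function theorem the same would hold for $F^\nu$, and $F^\nu$ would have a double point. Hence $\Phi_3$ is constant and $\Phi'=(1,-i,0)\Phi_1'$. The polynomial $\Phi_1'$ then has no zeros, contrary to $n\ge2$.
\end{proof}

Decompose $\D$ into Whitney squares $Q$, of side $s_Q$. By a \emph{cutoff} we mean a function
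$$\psi(x)=\min\{1,\max\{0,2-|x-a|/R\}\}\,,\qquad a\in\R^3,\ R>0\,.$$
We let $\omega_Q$ be the oscillation of $\psi\circ F$ on $Q$.

\begin{lemma}\label{energy}
We have $\sum_Q\omega_Q^4\le C$, with $C$ independent of the cutoff.
\end{lemma}

\begin{proof}
By Lemma \ref{bieb}, $e^\sigma$ varies by a bounded factor on the concentric square $\frac98Q$. If $\omega_Q\ge\ep$, then $s_Qe^\sigma\ge c\ep R$ there, and $Q$ contains a point $x_Q$ with $|F(x_Q)-a|\le2R$. The $d_\Sigma$-distance from $x_Q$ to the complement of $\frac98Q$ is at least $c'\ep R$, and $\frac98Q$ meets a bounded number of squares. By Lemma \ref{pack} there are $O(\ep^{-3})$ squares with $\omega_Q\ge\ep$. Now sum over dyadic $\ep\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that the cluster set of $F$ at $\zeta\in\partial\D$ is not a point. Being connected, it contains two finite points $a,a'$. Take a cutoff with $\psi(a)\ne\psi(a')$, and let $C_r=\D\cap\{|z-\zeta|=r\}$. Summing over the squares that meet $\{|z-\zeta|\le2t\}$, for which $\sum s_Q^{4/3}\le Ct^{4/3}$, we get
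$$\frac1t\int_t^{2t}\osc_{C_r}(\psi\circ F)\,dr\le\frac2t\sum s_Q\,\omega_Q\le C\Big(\sum\omega_Q^4\Big)^{1/4}\,.$$
The right side tends to $0$ with $t$. So there are $r_j\downarrow0$ such that $\psi\circ F$ tends to a constant $c$ uniformly on $C_{r_j}$. We may assume $\psi(a)\ne c$. Choose $x_j\to\zeta$ with $F(x_j)\to a$, and pass to subsequences so that $C_{r_j}$ separates $x_j$ from all later points. For large $j$, the mutual $d_\Sigma$-distances of the $x_j$ are bounded below by a positive constant. This contradicts Lemma \ref{pack}.
\end{proof}

We keep the name $F$ for the extension.

\begin{lemma}\label{light}
If $E_n\subset\overline{\D}$ are continua and the spherical diameter of $F(E_n)$ tends to $0$, then so does the Euclidean diameter of $E_n$.
\end{lemma}

\begin{proof}
Otherwise $F$ equals a constant $p$ on a nondegenerate continuum, which by Theorem A is an arc $I\subset\partial\D$. For small $\eta$ the image of the circle $|z|=1-\eta$ misses $p$. Whether $p$ is finite or not, some cutoff takes one of the values $0,1$ at $p$ and the other on that image. Integrating over the radial segments from the circle to $I$, we obtain
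$$|I|\le C\sum_{s_Q\le C\eta}s_Q\,\omega_Q\le C\Big(\sum_{s_Q\le C\eta}s_Q^{4/3}\Big)^{3/4}\le C\eta^{1/4}\,.$$
This fails for small $\eta$.
\end{proof}

\section{Extremal Lifts}

Without (BPJ), an extremal curve may lie on the boundary. We shall use Lewy's theorem \cite{Le}: if a conformal harmonic map is continuous up to an open arc of $\partial\D$ and takes it homeomorphically onto a regular analytic arc, then it continues across the arc as a conformal harmonic map.

\begin{lemma}\label{rigid}
Fix a M\"obius transformation $T$ and $L>0$. Let $\gamma_n:[0,L]\to\D$ be geodesic segments with weights, parametrized by the arclength of $T\circ F\circ\gamma_n$, and let $T(F(\gamma_n(0)))$ stay bounded. If the functions $v_n=\phi_n/u_T$ converge uniformly to a positive constant, then $\Sigma$ lies on a plane or on a catenoid.
\end{lemma}

\begin{proof}
We pass freely to subsequences and subintervals. Integration of \eqref{convex} against a test function shows that $\int(\kappa^2+\tau^2)\,d\ell\to0$ on compact subintervals of $(0,L)$. Hence $T\circ F\circ\gamma_n$ converges in $C^1$ to a line segment, and $F\circ\gamma_n$ converges in $C^1$ to an arc $\Gamma\subset\R^3$ of a circle or a line. By Lemma \ref{light} the $\gamma_n$ are equicontinuous. They converge uniformly to an arc $\gamma\subset\overline{\D}$ that $F$ maps homeomorphically onto $\Gamma$.

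We may assume that $\gamma\subset\D$ or that $\gamma\subset\partial\D$. In the second case we apply Lewy's theorem and avoid the isolated branch points. In both cases $F$ is a minimal immersion near $\gamma$. Since $|\tau|\,d\ell$ is M\"obius invariant, the geodesic torsion of $\Gamma$ vanishes, and $\Gamma$ is a line of curvature.

If $\Gamma$ is straight, the surface normal is constant along it. If $\Gamma$ is circular, the normal makes a constant angle with its plane. By uniqueness in Bj\"orling's problem, the surface near $\Gamma$ is part of a plane or of a minimal surface of revolution, that is, of a catenoid. By analyticity the same is true of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $F(\zeta_1)=F(\zeta_2)=p$ with $\zeta_1\ne\zeta_2$. Choose $T$ with $T(p)=\infty$, and points $x_n\to\zeta_1$, $y_n\to\zeta_2$ in $\D$. By Lemma \ref{light}, $[x_n,y_n]$ contains a point whose image under $F$ stays away from $p$. Measure $\ell$ from this point, and give the segment a weight with $v_n(0)=1$. By \eqref{convex}, $v_n$ is positive and concave on an interval $[-L_n,L_n]$ with $L_n\to\infty$. Hence $|v_n(\ell)-1|\le|\ell|/L_n$, and Lemma \ref{rigid} applies.
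\end{proof}

\section{Extensions to Space}

A topological closed disk in $\Sp^3$ is \emph{tame} if some homeomorphism of $\Sp^3$ takes it onto a polyhedral disk or, equivalently, onto $\overline{\D}$. Smoothness of the interior does not guarantee this. By a theorem of Bing \cite{Bi} tameness is a local property, so it suffices that every point have a relative neighborhood that is a tame disk. Nicholson \cite{Ni} proved that a topological complex that is closed in a 3-manifold is tame if it has a mapping cylinder neighborhood. We need the following case.

\begin{thmb}
Let $E$ be a topological closed disk in the interior of a closed ball $A\subset\R^3$. Suppose that a continuous map $\partial A\times[0,1]\to A$ is the identity on $\partial A\times\{0\}$, takes $\partial A\times[0,1)$ homeomorphically onto $A\setminus E$, and takes $\partial A\times\{1\}$ onto $E$. Then $E$ is tame.
\end{thmb}

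In the next two lemmas we assume that $\Sigma$ lies neither on a plane nor on a catenoid. Let $W$ and $\phi$ be as in Lemma \ref{cover}, and choose $T$ so that $G=T\circ F$ is bounded. The set $W$ is simply connected, and through its Riemann map it satisfies the hypotheses of Theorem \ref{main}. By parts (i) and (ii), $E=\overline{G(W)}$ is a closed disk.

We regard $U=u_T/\phi$ as a function on $G(W)$, and extend it to $E$ by taking lower limits, the value $\infty$ being allowed. By \eqref{two}, $\inf U>0$. For $q\in\R^3\setminus E$ define
$$\beta(q)=\min_{a\in E}U(a)|a-q|\,.$$
The function $U_q=U|\cdot-q|$ is the one associated with $T$ followed by the inversion at $q$.

\begin{lemma}\label{min}
The minimum is attained at a single point $a(q)$, and $D(q)=|a(q)-q|$ tends to $0$ as $\dist(q,E)\to0$.
\end{lemma}

\begin{proof}
Suppose that $a\ne a'$ are minimum points. Choose $x_n,y_n\in W$ whose images tend to $a,a'$ and at which $U_q\to\beta(q)$. By convexity, $\beta(q)\le U_q\le\beta(q)+o(1)$ on $[x_n,y_n]$. After inversion at $q$ the images of these segments are bounded, and their lengths are bounded below. This contradicts Lemma \ref{rigid}.

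Suppose next that $q_n\to p\in E$ and $a(q_n)\to a\ne p$. By lower semicontinuity,
$$0<\beta_0:=U(a)|a-p|\le U_p\quad\text{on }G(W)\,.$$
Choose $x_n,y_n\in W$ with $G(x_n)\to a$, $U_p(G(x_n))\to\beta_0$ and $G(y_n)\to p$. After inversion at $p$, the image of $[x_n,y_n]$ starts in a bounded set and has length $L_n\to\infty$. The positive concave function $v_n=1/U_p$ satisfies
$$v_n(0)(1-\ell/L_n)\le v_n(\ell)\le1/\beta_0\,,\qquad v_n(0)\to1/\beta_0\,.$$
Again Lemma \ref{rigid} gives a contradiction.
\end{proof}

Uniqueness implies that $a(q)$ is continuous. Consequently $\beta$ is of class $C^1$, with $\nabla\beta(q)=\beta(q)(q-a(q))/D(q)^2$. In particular,
\begin{equation}\label{grad}
|\nabla\beta(q)|=\frac{\beta(q)}{D(q)}=U(a(q))\,,\qquad\beta(q')-\beta(q)\le|\nabla\beta(q)|\,|q'-q|\,,
\end{equation}
where the inequality comes from using $a(q)$ as a competitor for $q'$.

\begin{lemma}\label{tame}
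The disk $E$ is tame.
\end{lemma}

\begin{proof}
Let $\eta(q)=\min\{\frac12,\dist(q,E)\}$. With a partition of unity, choose a smooth unit vector field $Y$ on $\R^3\setminus E$ such that
$$-Y\cdot\nabla\beta\ge(1-\eta)|\nabla\beta|\,,$$
and such that $Y=-q/|q|$ on the boundary and in the exterior of a large ball $A$ centered at the origin. Let $q(t)$, $0\le t<L$, be a maximal forward trajectory. Put $\beta_0=\beta(q(0))$ and $y(t)=\beta_0-\beta(q(t))<\beta_0$. By \eqref{grad},
\begin{equation}\label{ode}
y'(t)\ge\big(1-\eta(q(t))\big)\,y(t)/t\,.
\end{equation}
Thus $y/\sqrt t$ does not decrease. Hence $L<\infty$, and the trajectory converges to a point of $E$.

We show that $L$ is uniformly small when $r=\dist(q(0),E)$ is small. Let $\omega\ge r$ be the supremum of $D$ over the points within distance $2r$ of $E$. By Lemma \ref{min}, $\omega\to0$ as $r\to0$. Suppose that $L>r$. On $[0,r]$ the derivative of $\log\beta(q(t))$ is at most $-1/(2\omega)$, so that $y(r)\ge\beta_0r/(4\omega)$. For $t\ge r$ we have $\eta\le2t$, and \eqref{ode} shows that $e^{2t}y(t)/t$ does not decrease. Therefore
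$$te^{-2t}\le4\omega\qquad(r\le t<L)\,.$$
If $\omega\le1/32$, this fails for $t=8\omega$. So $L\le8\omega$ in all cases.

This estimate, with the continuous dependence of trajectories on compact time intervals, shows that $L=L(x)$ is a continuous function of the initial point $x$. It also shows that $(x,s)\mapsto q_x(sL(x))$ is continuous on $\partial A\times[0,1]$. By the same estimate a backward trajectory stays away from $E$. Along it $\beta$ grows at a rate at least $\frac12\inf U$, so it crosses $\partial A$, and it does so exactly once. Hence $\partial A\times[0,1)$ is mapped homeomorphically onto $A\setminus E$. Since this set is dense in $A$, the image of $\partial A\times\{1\}$ is all of $E$. Now apply Theorem B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Here $F$ is a homeomorphism of $\overline{\D}$ onto $\overline\Sigma$. If $\Sigma$ lies neither on a plane nor on a catenoid, then $\overline\Sigma$ is locally tame by Lemmas \ref{cover} and \ref{tame}. Otherwise each $\zeta\in\overline{\D}$ has a closed disk neighborhood whose image lies, apart from $\infty$, on the graph of a continuous function over a plane. For $F(\zeta)=\infty$ this is so because a punctured neighborhood of $\zeta$ is connected, and thus goes into a single end of the catenoid. A homeomorphism of space flattens the graph, and local tameness follows from the planar Schoenflies theorem.

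Hence there is a homeomorphism $H$ of $\Sp^3$ with $H(\overline{\D})=\overline\Sigma$. The homeomorphism $H^{-1}\circ F$ of $\overline{\D}$ extends radially to $\C$, and then to $\C\times\R$ as a product with the identity. Composition with $H$ gives the desired extension.
\end{proof}

\section{Quasiconformal Extensions}

We now assume the hypotheses of Theorem \ref{qc}. In \cite{CDO2} and \cite{Ch} the fiber over $z$ is the circle of points $q$ for which $u_q$ is critical at $z$. The variation of these circles involves second derivatives of $\rho$, which we do not control. We shall therefore average the functions $u_q^2$ before taking critical points.

Let $\mathcal H$ be the cone of functions
$$h=u^2P(F)\,,\qquad P(x)=p_0|x|^2+p_1x_1+p_2x_2+p_3x_3+p_4\ge0\,,\quad P\not\equiv0\,,$$
and let $\|P\|$ be the norm of the coefficient vector. The boundary elements of $\mathcal H$ are the positive multiples of the $u_q^2$, $q\in\Sp^3$. The others, which we call \emph{interior}, are sums of two boundary elements. The first lemma is a Riemannian form of the quasiuniform convexity studied in \cite{KM}.

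\begin{lemma}\label{hess}
Let $c_0=(1-\sqrt k)/2$. Every $h\in\mathcal H$ satisfies
$$\Hess_\g h\ge c_0(\Delta_\g h)\,\g\,,\qquad\Delta_\g h\ge\tfrac12|K_\g|\,h\,,$$
and $\Delta_\g h>0$ if $h$ is interior.
\end{lemma}

\begin{proof}
By linearity and continuity it suffices to prove the two inequalities for $h=u_T^2$, at points where $h>0$. Write the principal curvatures of $T(\Sigma)$ as $u_T^2(H\pm\sqrt m)$. Let $\vartheta$ be the angle from the first principal direction to a geodesic $\gamma$, and $\nu$ the unit normal of $\gamma$ in $\g$. The curve $T\circ F\circ\gamma$ has geodesic curvature $\pm2u_T\partial_\nu u_T$, so that
$$\kappa^2+\tau^2=4u_T^2(\partial_\nu u_T)^2+u_T^4\big(H^2+m+2H\sqrt m\cos2\vartheta\big)\,.$$
From \eqref{u''} we get
$$h''=\Big[2|\nabla u_T|_\g^2+\tfrac12h\big(H^2+|K_\g|-m\big)\Big]+h\big(H\sqrt m\cos2\vartheta-b\big)\,.$$
The last term has mean zero over the directions, so the bracket is $\frac12\Delta_\g h$. Condition \eqref{strict} gives $|b|+m\le\frac k2|K_\g|$. This yields the second inequality, and the first follows from
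$$|H|\sqrt m+|b|\le\frac{\sqrt k}2(H^2-m)+\frac{m+|b|}{\sqrt k}\le\frac{\sqrt k}2\big(H^2+|K_\g|-m\big)\,.$$
If $h$ is interior and $q=F(z)$, then $h-\eta u_q^2\in\mathcal H$ for small $\eta>0$, and $\Delta_\g u_q^2(z)>0$. Hence $\Delta_\g h(z)>0$.
\end{proof}

If $\g$ is complete, \eqref{proper} follows from \eqref{two-s} with $\phi=1$. In general, \eqref{proper} says that the interior elements of $\mathcal H$ tend to infinity at $\partial\D$. Their sublevel sets are compact disks with strictly convex boundary, so any two points of $\D$ are joined by a geodesic. Thus Sections 4 and 5 apply with $\delta=\infty$, and Lemma \ref{bieb} holds with an absolute constant.

Along the geodesic ray from $z$ in the direction of $\nabla u$ we have $u(s)\ge u(0)+u'(0)s$. Its image therefore has length at most $1/(u(0)u'(0))=e^{\sigma}/|\nabla\log u|$. By Lemma \ref{bieb} this length is at least $c(1-|z|)e^\sigma$. Hence, with an absolute constant,
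\begin{equation}\label{lip}
(1-|z|)\big(|\nabla\sigma|+|\nabla\rho|\big)\le C\,.
\end{equation}

\begin{lemma}\label{nondeg}
For each $r>0$ there is $\eta=\eta(k,r)>0$ such that no interior $h$ satisfies $h\le(1+\eta)\min_\D h$ on a hyperbolic disk of radius $r$.
\end{lemma}

\begin{proof}
We compute in the metric $\g$. Let $\min h=1$, $D_t=\{h\le1+t\}$, and
$$I(t)=\int_{\partial D_t}|\nabla h|=\int_{D_t}\Delta h\,.$$
By Lemma \ref{hess}, the geodesic curvature of $\partial D_t$ is at least $c_0\Delta h/|\nabla h|$. The coarea formula and the Gauss-Bonnet theorem give
$$c_0I'(t)\le2\pi+\int_{D_t}|K_\g|\le2\pi+2I(t)\,.$$
Thus $I(t)\le C(k)t$ for $t\le1$. The curves $\partial D_t$, $\eta<t<1$, form a family of modulus at least $\int_\eta^1dt/I(t)\ge\log(1/\eta)/C(k)$. If they all surround a hyperbolic disk of radius $r$, the modulus is bounded in terms of $r$.
\end{proof}

By \emph{normal position} at $z_0$ we mean the following. We use the coordinate $\zeta=(z-z_0)/(1-|z_0|^2)$, apply a similarity so that $F(\zeta)=(\zeta,0)+O(|\zeta|^2)$, and multiply $\g$ by a constant so that $u(0)=1$. These changes preserve $\mathcal H$ and multiply each $u_q$ by a constant. By \eqref{lip}, the quantities $u^{\pm1}$, $\nabla u$, $\nabla\rho$ and the first two derivatives of the harmonic map $F$ have absolute bounds for $|\zeta|\le1/4$.

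Fix a smooth, radial, non-increasing probability density $\mu$ that is supported in $|y|\le1$ and constant for $|y|\le1/2$. Define
$$\widetilde h(z)=\int h\big(z+\ep(1-|z|^2)y\big)\mu(y)\,dy\,.$$
The number $\ep>0$ will be taken small in terms of $k$. Constants implied by $O(\cdot)$ are independent of $\ep$, while ``bounded'' will mean bounded in terms of $k$ and $\ep$.

\begin{lemma}\label{smooth}
Let $h=u^2P(F)\in\mathcal H$, in normal position at a critical point of $\widetilde h$. If $\ep$ is small, then the Euclidean Hessian satisfies $\nabla^2\widetilde h(0)\ge c\|P\|$, where $c=c(k,\ep)>0$.
\end{lemma}

\begin{proof}
Write $\langle\varphi\rangle=\int\varphi(\ep y)\mu(y)\,dy$. Differentiation under the integral gives
\begin{equation}\label{diff}
\begin{aligned}
\nabla\widetilde h(0)&=\langle\nabla h\rangle+O(\ep)\langle|\nabla h|\rangle\,,\\
\nabla^2\widetilde h(0)&=\langle\nabla^2h\rangle+O(\ep)\langle|\nabla^2h|+|\nabla h|\rangle\,.
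\end{aligned}
\end{equation}
Moreover $\nabla^2h=\Hess_\g h+O(|\nabla h|)$. By Lemma \ref{hess}, the matrix of $\Hess_\g h$ has its eigenvalues between $c_0\Delta h$ and $\Delta h$, where $\Delta$ is the Euclidean Laplacian.

The density $\mu$ is a superposition of indicator functions of concentric disks with radii in $[\frac12,1]$. Poincar\'e's inequality on these disks gives $\langle|\varphi-\langle\varphi\rangle|\rangle=O(\ep)\langle|\nabla\varphi|\rangle$. We apply this to $\nabla h$. Since $\nabla\widetilde h(0)=0$, we find $\langle|\nabla h|\rangle=O(\ep)\langle\Delta h+|\nabla h|\rangle$. For small $\ep$ it follows that
$$\langle|\nabla h|\rangle=O(\ep)\langle\Delta h\rangle\,,\qquad\nabla^2\widetilde h(0)\ge\tfrac12c_0\langle\Delta h\rangle\,.$$

Now keep $\ep$ fixed, and suppose that $\langle\Delta h\rangle\to0$ along a sequence of data $(F,\g,P)$ with $\|P\|=1$. Then $\langle|\nabla h|\rangle\to0$. The functions $h$ are uniformly bounded and uniformly Lipschitz, so a subsequence tends to a constant $h_0$ uniformly on $|\zeta|\le\ep/2$. A limit of the polynomials $P$ has at most one zero, whence $h_0>0$. Given $\eta>0$, consider $h+\eta u^2|F|^2$. Far out in the sequence it is interior and has a local minimum in $|\zeta|<\ep/2$, which is global by convexity. On that disk it is at most $1+\eta/h_0$ times its minimum. For small $\eta$ this contradicts Lemma \ref{nondeg}.
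\end{proof}

\begin{proof}[Proof of Theorem \ref{qc}]
Let $h_q\in\mathcal H$ correspond to $P_q(x)=|x-q|^2/(1+|q|^2)$, with $P_\infty=1$, and put
$$C_z=\{q\in\Sp^3:\nabla\widetilde h_q(z)=0\}\,.$$
The coefficients of $P_q$ are affine functions of the stereographic image of $q$ in $\R^4$, so $C_z$ is defined by two affine equations. In normal position at $z$, \eqref{diff} gives
$$\nabla\widetilde h(0)=(p_1,p_2)+p_4\,w+O(\ep)\|P\|\,,\qquad w=\langle\nabla u^2\rangle=O(1)\,.$$
Without the error term the equations are $2(q_1,q_2)=|q|^2w$. They describe a compact family of circles or lines that cross the horizontal plane orthogonally at the origin. For small $\ep$, therefore, $C_z$ is a circle within $O(\ep)$ of a member of this family. The coefficients of its equations are smooth in $\zeta$, and differentiation of the kernel shows that their derivatives are bounded.

The circles are pairwise disjoint. Indeed, if $h$ is interior, then $\widetilde h$ tends to infinity at $\partial\D$, and by Lemma \ref{smooth} all its critical points are nondegenerate minima. Hence it has only one. Two critical points of some $\widetilde h_q$, being nondegenerate, would survive a small perturbation into the interior of $\mathcal H$.

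Let $\Omega=\bigcup C_z$, and define $\Pi:\Omega\to\D$ by $\Pi(C_z)=z$. By the implicit function theorem $\Omega$ is open, $\Pi$ is smooth, and
$$d\Pi=-(\nabla^2\widetilde h_q)^{-1}\,\partial_q\nabla\widetilde h_q\,.$$
We measure $d\Pi$ in normal position at $\Pi(q)$, with the spherical metric in $\Omega$. Its kernel is tangent to the circle. By Lemma \ref{smooth} and the equations above, its two singular values and their reciprocals are bounded.

Next we match the circles with the points of $\Sigma$. In normal position at $z$, the function $h_{F(z)}=u^2|F|^2$ is comparable to $|\zeta|^2$ on a disk of absolute radius. Its average thus has a local minimum at a point $\zeta=O(\ep)$. Hence $F(z)\in\Omega$, and $\alpha=\Pi\circ F$ moves points by a hyperbolic distance $O(\ep)$. The circle $C_{\alpha(z)}$ crosses $\Sigma$ at $F(z)$ at an angle $\pi/2+O(\ep)$. So $d\alpha$ and its inverse are bounded in the hyperbolic metric. As a proper local diffeomorphism, $\alpha$ is a diffeomorphism of $\D$.

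Give $\Sp^3$ the spherical metric of the normal position at $z$, namely
$$\frac{2R(z)\,|dx|}{R(z)^2+|x-F(z)|^2}\,,\qquad R(z)=(1-|z|^2)e^{\sigma(z)}\,.$$
Let $\theta\mapsto\mathcal E(z,\theta)$, $\theta\in\Sp^1=\R/2\pi\mathbb Z$, traverse $C_{\alpha(z)}$ once with constant speed in this metric, leaving $F(z)$ on the positive side of $\Sigma$. Then $\mathcal E:\D\times\Sp^1\to\Omega$ is a smooth bijection with $\mathcal E(z,0)=F(z)$.

We estimate $d\mathcal E$ at $(z_0,\theta)$ in normal position at $z_0$. The circle $C_{\alpha(z)}$, the point $F(z)$ and $\log R(z)$ stay in fixed compact sets and have bounded derivatives at $z_0$. The parametrization depends smoothly on these data, so $d\mathcal E$ is bounded. The speed $|\partial_\theta\mathcal E|$ is bounded below, and $\Pi(\mathcal E(z,\theta))=\alpha(z)$. For a tangent vector $(\dot\zeta,\dot\theta)$ these two facts give
$$|d\mathcal E(\dot\zeta,\dot\theta)|\ge c|\dot\theta|-C|\dot\zeta|\,,\qquad|d\mathcal E(\dot\zeta,\dot\theta)|\ge c|\dot\zeta|\,.$$
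Thus $(d\mathcal E)^{-1}$ is bounded as well. Since $\ep$ depends only on $k$, so do all these bounds.

The product $\D\times\Sp^1$, with the metric $4(1-|z|^2)^{-2}|dz|^2+d\theta^2$, is conformally equivalent to $\Sp^3\setminus\partial\D$ by a map taking $(z,0)$ to $z$. So $\mathcal E$ is a quasiconformal embedding of $\Sp^3\setminus\partial\D$ that agrees with $F$ on $\D$. By V\"ais\"al\"a's theorem \cite{Va}, a quasiconformal embedding of the complement of a closed set of zero two-dimensional Hausdorff measure in a three-dimensional domain extends quasiconformally to the domain, with the same dilatation. Applied to $\partial\D$, this gives an embedding of $\Sp^3$ into itself, which is necessarily onto.
\end{proof}

\end{document}
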